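\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bt}{{\bar\theta}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\bf The sharp discount condition for semiconcavity in degenerate elliptic integro-differential Bellman equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that bounded viscosity solutions of degenerate Bellman equations with L\'evy-It\^o operators are $\theta$-semiconcave as soon as the discounted $\theta$-th moment Lyapunov exponent of the linearized controlled dynamics is negative. For every family of operators, this condition is necessary and sufficient for semiconcavity in the equation of three copies of the system driven by the same noise. In the same sense, the exponent determines the optimal order of H\"older continuity or semiconcavity for every positive discount, even for real analytic costs.
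\end{abstract}

\section{Introduction}

We consider bounded viscosity solutions of the Bellman equation
\begin{equation}\label{bell}
\sup_{\alpha\in\mathcal A}\big\{-L_\alpha u(x)+c_\alpha(x)u(x)+f_\alpha(x)\big\}=0\quad\text{in }\R^n,
\end{equation}
where $\mathcal A$ is a nonempty set, $c_\alpha\ge\gamma>0$, and
\[
L_\alpha u=Tr(\sigma_\alpha\sigma_\alpha^TD^2u)-b_\alpha\cdot Du+\int\big[u(x+j_\alpha(x,\xi))-u(x)-\mathbf 1_B(\xi)Du(x)\cdot j_\alpha(x,\xi)\big]\mu(d\xi).
\]
Here $\mu$ is a $\sigma$-finite Borel measure on a Euclidean space and $B$ is a Borel set, usually the unit ball. The local and the nonlocal parts may both degenerate. The regularity of $u$ then depends on the size of the discount $c_\alpha$, and we ask how large it has to be.

The closest earlier result is due to Mou \cite[Theorem 4.2]{Mou}, who extended the method of Ishii and Lions \cite{IL} to nonlocal equations. He showed that a bounded Lipschitz solution is $\bt$-semiconcave if $\gamma$ exceeds a constant $N_2$, a pointwise supremum of first and second differences of the coefficients. For finite horizon problems with jumps, where no discount is needed, see \cite{F,J}. The more recent one-sided estimates of \cite{CDV,RTW} rely on nondegenerate kernels. For local equations, large discount conditions go back to \cite{K,L}. Krylov's quasiderivatives \cite{K2} lead to pointwise conditions which involve only first derivatives of the coefficients and can exploit partial ellipticity; see Zhou \cite{Z}. Examples show that such conditions cannot be omitted \cite[Remark 3.2]{Z2}.

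We use instead the exponential growth rate $\Lambda(\theta)$ of the discounted $\theta$-th moment of the linearized dynamics, maximized over controls. This is a controlled version of the moment Lyapunov exponent of \cite{A}. Baxendale and Stroock \cite{BS} related that exponent to the two-point motion of uncontrolled diffusions, under nondegeneracy assumptions.

In Sections \ref{s3} and \ref{s4} we show that $\Lambda(\theta)<0$ implies $\theta$-H\"older continuity if $\theta\le1$, and Lipschitz continuity and $\theta$-semiconcavity if $\theta>1$. Theorem \ref{main} contains \cite[Theorem 4.2]{Mou}. It does not assume that $u$ is Lipschitz, it requires fewer moments of $\mu$, and its condition can hold for every $\gamma>0$ while $N_2$ is arbitrarily large. As in \cite{IL,Mou} we triple the variables, but our barrier is the value function of an auxiliary control problem.

In Section \ref{s5} we prove the converse for every family of operators. If $\Lambda(\theta)\ge0$, the conclusion fails for three copies of the system, with an explicit cost. The copies have the same exponent $\Lambda$ when the $c_\alpha$ are constants, and an arbitrarily close one in general. So, for constant discounts, $\Lambda(\theta)<0$ is the weakest sufficient condition that is preserved by taking copies.

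The converse is false without copies, because the noise may regularize the solution. Theorem \ref{steer} takes this into account by combining the moment condition with quasiderivatives. We do not determine the exact threshold of each single equation. The abstract equations of \cite[Theorem 4.1]{Mou} are covered only when they can be written as \eqref{bell}; see Example \ref{ex2}.

\section{Notation and Definitions}

We write $\delta_h^2\varphi(x)=\varphi(x+h)+\varphi(x-h)-2\varphi(x)$ and
\[
[\varphi]_\theta=\sup_{x,\,h\ne0}\frac{|\varphi(x+h)-\varphi(x)|}{|h|^\theta}\quad(0<\theta\le1),\qquad
[\varphi]_\theta=\sup_{x,\,h\ne0}\frac{(\delta_h^2\varphi(x))^+}{|h|^\theta}\quad(1<\theta\le2).
\]
We call $\varphi$ \emph{$\theta$-regular} if $[\varphi]_\theta+[\varphi]_{\theta\wedge1}<\infty$. For $\theta>1$ this means Lipschitz and $\theta$-semiconcave, and then
\begin{equation}\label{three}
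\varphi(x)+\varphi(y)-2\varphi(z)\le[\varphi]_\theta\big|\tfrac{x-y}2\big|^\theta+[\varphi]_1|x+y-2z|.
\end{equation}
Fix $1<\bt\le2$ and put $\langle\varphi\rangle=\|D\varphi\|_\infty+[D\varphi]_{\bt-1}$. The following assumptions are in force throughout.

\medskip\noindent
($H1$) $c_\alpha\ge\gamma>0$ and $\sup_\alpha\{|\sigma_\alpha(0)|+|b_\alpha(0)|+\|c_\alpha\|_\infty+\langle\sigma_\alpha\rangle+\langle b_\alpha\rangle+\langle c_\alpha\rangle\}<\infty$.

\medskip\noindent
($H2$) The $j_\alpha$ are Borel, $|j_\alpha(0,\xi)|\le\rho_0(\xi)$ and $\langle j_\alpha(\cdot,\xi)\rangle\le\rho(\xi)$, where $\rho_0,\rho$ are finite Borel functions with
\[
\int_B(\rho_0^2+\rho^2)\,d\mu+\int_{B^c}(1+\rho^\bt)\,d\mu<\infty.
\]

We denote by $L_\alpha^k$ the operator on $\R^{kn}$ whose coefficients at $(x_1,\dots,x_k)$ are obtained by stacking the $\sigma_\alpha(x_i)$, the $b_\alpha(x_i)$ and the $j_\alpha(x_i,\xi)$. It describes $k$ copies with the same noise and control, and its coefficients satisfy the same assumptions. The space of bounded uniformly continuous functions is $BUC$, and $C_b^2$ consists of the functions with $\varphi,D\varphi,D^2\varphi\in BUC$.

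\begin{definition}
A bounded continuous function $u$ on $\R^n$ is a viscosity subsolution (supersolution) of \eqref{bell} in an open set $O$ if
\[
\sup_\alpha\{-L_\alpha\varphi(x)+c_\alpha(x)u(x)+f_\alpha(x)\}\le0\quad(\ge0)
\]
whenever $\varphi\in C_b^2$ and $u-\varphi$ has a global maximum (minimum) at $x\in O$. A solution is both a subsolution and a supersolution in $\R^n$.
\end{definition}

This is equivalent to the definition used in \cite{Mou}; see \cite{BI}.

Let $W$ be a Brownian motion and $N$ an independent Poisson measure of intensity $dt\,\mu(d\xi)$, on their canonical space with filtration $(\mathcal F_t)$. Put $\hat N=N-\mathbf 1_B\,dt\,\mu(d\xi)$. A \emph{control} is a process $\alpha_t$ which, for some deterministic times $0=t_0<\dots<t_p<t_{p+1}=\infty$, equals on each $(t_l,t_{l+1}]$ an $\mathcal F_{t_l}$-measurable variable with finitely many values in $\mathcal A$. Conditionally on $\mathcal F_t$, a control shifted by $t$ is again a control. Given a control, let $X=X^x$ and $\Gamma$ be defined by $X_0=x$ and
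\begin{equation}\label{sde}
dX=-b_{\alpha_t}(X)dt+\sqrt2\sigma_{\alpha_t}(X)dW+\int j_{\alpha_t}(X_{t-},\xi)\hat N(dt,d\xi),\qquad
\Gamma_t=e^{-\int_0^tc_{\alpha_r}(X_r)dr}.
\end{equation}
For a unit vector $v$, the linearized process starts from $\eta_0=v$ and solves
\begin{equation}\label{lin}
\begin{split}
d\eta={}&-Db_{\alpha_t}(X)\eta\,dt+\sqrt2\big(D\sigma_{\alpha_t}(X)\eta\big)dW+\int D_xj_{\alpha_t}(X_{t-},\xi)\eta_{t-}\hat N(dt,d\xi)\\
&+\sqrt2\sigma_{\alpha_t}(X)(\pi\,dt+Q\,dW).
\end{split}
\end{equation}
Here $(\pi,Q)$ is a \emph{$K$-steering}: a predictable vector and a predictable skew-symmetric matrix with $(1+|\sigma_{\alpha_t}(X_{t-})|)(|\pi_t|+|Q_t|)\le K$. Unless a steering is mentioned, $\pi=0$ and $Q=0$.

\begin{definition}
For $0\le\theta\le\bt$ we set
\[
m(\theta,t)=\sup\E\big[\Gamma_t|\eta_t|^\theta\big],\qquad \Lambda(\theta)=\lim_{t\to\infty}\frac1t\log m(\theta,t),
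\]
where the supremum is over all $x$, all unit vectors $v$ and all controls.
\end{definition}

The function $m(\theta,\cdot)$ is submultiplicative, by conditioning, and locally bounded, by Lemma \ref{short} below. So the limit exists, and $\Lambda(\theta)<0$ if and only if $m(\theta,T)<1$ for some $T$. By H\"older's inequality $m(\cdot,T)$ is log-convex, and $m(0,T)\le e^{-\gamma T}$. Hence
\begin{equation}\label{interval}
\{\theta\in(0,\bt]:\Lambda(\theta)<0\}\ \text{ is either }(0,\bt]\text{ or an interval }(0,\theta_*)\text{ with }0<\theta_*\le\bt.
\end{equation}

\section{H\"older and Lipschitz continuity}\label{s3}

We first compare nearby trajectories with the linearized process. For $0<|s|\le1$, let $X^{(s)}$ solve \eqref{sde} from $x+sv$, with the same control and with $dW$ replaced by $e^{sQ}(dW+s\pi\,dt)$. Without steering, $X^{(s)}=X^{x+sv}$. Put
\[
\Delta^s=X^{(s)}-X,\qquad R^s=\Delta^s-s\eta.
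\]

\begin{lemma}\label{short}
Fix $T$ and $K$. Uniformly in $t\le T$, $x$, $v$, the control and the $K$-steering,
\[
\E|\eta_t|^\bt\le C,\qquad \E|\Delta^s_t|^\bt+\E|R^s_t|\le C|s|^\bt,\qquad \E|R^s_t|^\bt=o(|s|^\bt)\quad\text{as }s\to0.
\]
\end{lemma}

\begin{proof}
Let $B'=B^c\cup\{\rho>1/2\}$. By ($H2$), $\int_{B'}(1+\rho)^\bt d\mu<\infty$. The drift and diffusion coefficients of $Z=(\eta,\Delta^s/s)$ are bounded by $C(1+|Z|)$, and its jumps by $\rho|Z|$. Apply It\^o's formula to $Y=(1+|Z|^2)^{\bt/2}$. The local terms contribute at most $CY$ to the drift. The integrand of the nonlocal term is at most $C\rho^2Y$ outside $B'$ and at most $C(1+\rho)^\bt Y$ on $B'$. Thus $e^{-Ct}Y_t$ is a supermartingale, which gives the bounds on $\eta$ and $\Delta^s$.

If $a$ is one of $\sigma_\alpha$, $b_\alpha$, $j_\alpha(\cdot,\xi)$, then
\[
|a(X^{(s)})-a(X)-sDa(X)\eta|\le\langle a\rangle(|R^s|+|\Delta^s|^\bt).
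\]
The steering adds to the coefficients of $R^s$ terms of size $C(|s||\Delta^s|+s^2)\le C|s|^\bt Y$. Put $\tilde R=|s|^{-\bt}R^s$ and $\Psi=(Y^2+|\tilde R|^2)^{1/2}$. Then $\tilde R$ has coefficients bounded by $C\Psi$ and jumps bounded by $C\rho\Psi$. The local terms and the marks $\xi\notin B'$ contribute at most $C\Psi^2$ to the drift of $\Psi^2$. By concavity of the square root, they contribute at most $C\Psi$ to that of $\Psi$. A mark in $B'$ multiplies $\Psi$ by at most $C(1+\rho)^\bt$, and its compensating term is at most $C\rho\Psi$. Hence $\E\Psi_t\le C$, and so $\E|R^s_t|\le C|s|^\bt$.

In particular $R^s_t/s\to0$ in probability, uniformly. Since $|R^s_t/s|^\bt\le CY_t$, it remains to show that the $Y_t$ are uniformly integrable. We allow $t\le T$ to be a stopping time. Let $\tau$ be the time of the first jump with $\rho>M$, where $M\ge1$. The first computation, applied to $Y^2$ killed at $\tau$, gives $\E[Y_t^2;\tau>t]\le C_M$. The supermartingale property and the compensation formula give
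\[
\E[Y_t;\tau\le t]\le C\,\E[Y_\tau;\tau\le T]\le C\int_{\{\rho>M\}}(1+\rho)^\bt d\mu,
\]
and the last integral tends to $0$ as $M\to\infty$.
\end{proof}

\begin{lemma}\label{long}
Let $p>0$, $\max\{1,p\}\le\beta\le\bt$ and $\Lambda(p)<0$. Then, uniformly in $x$, $v$ and the control,
\[
\E\int_0^\infty\Gamma_t\Big[(|\Delta^s_t|\wedge1)^p+(|R^s_t|\wedge1)^{p/\beta}\Big]dt\le C|s|^p.
\]
\end{lemma}

\begin{proof}
We omit the index $s$. Choose $T$ with $m(p,T)<1$. By log-convexity, there is $q<1$ larger than $m(p,T)$, $m(p/\beta,T)$ and $e^{-\gamma T}$. For $lT\le t\le(l+1)T$, let $J$ be the solution matrix of \eqref{lin} from time $lT$ to time $t$, and put $r=\Delta_t-J\Delta_{lT}$. Then $R_t=JR_{lT}+r$. For $0<\delta\le1$ set
\[
a_l=\E\big[\Gamma_{lT}(|\Delta_{lT}|\wedge\delta)^p\big],\qquad d_l=\E\big[\Gamma_{lT}(|R_{lT}|\wedge1)^{p/\beta}\big].
\]

We condition on $\mathcal F_{lT}$. On $\{|\Delta_{lT}|\le\delta\}$, Lemma \ref{short} shows that the conditional $L^\bt$ norm of $r$ is $o(1)|\Delta_{lT}|$ as $\delta\to0$. So the conditional discounted $p$-th moment of $\Delta_{(l+1)T}$ is at most $(m(p,T)+o(1))|\Delta_{lT}|^p$. On the complement we use $\Gamma_{(l+1)T}\le e^{-\gamma T}\Gamma_{lT}$. Hence $a_{l+1}\le qa_l$ for a fixed small $\delta$.

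Since $p/\beta\le1$, Lemma \ref{short} and Jensen's inequality give
\[
\E\big[(|r|\wedge1)^{p/\beta}\,\big|\,\mathcal F_{lT}\big]\le C(|\Delta_{lT}|\wedge1)^p.
\]
The function $(|\cdot|\wedge1)^{p/\beta}$ is subadditive. Treating the cases $|R_{lT}|\le1$ and $|R_{lT}|>1$ as above, we get $d_{l+1}\le qd_l+Ca_l$. As $a_0\le|s|^p$ and $d_0=0$, we have $\sum_l(a_l+d_l)\le C|s|^p$. The same estimates bound the expected integrand by $C(a_l+d_l)$ for $lT\le t\le(l+1)T$.
\end{proof}

The next three lemmas are versions of standard facts, see \cite{BI,JK,K}. We include proofs because ($H2$) imposes no moment on $\rho_0$ outside $B$. In these lemmas the $f_\alpha$ are only assumed to have a common modulus of continuity.

We will use that, as $t\to0$,
\begin{equation}\label{small}
X_t^x\to x\quad\text{and}\quad\frac{|X^y_t-X^x_t-(y-x)|}{|y-x|}\to0\quad\text{in probability.}
\end{equation}
Both limits are uniform in the control, and the second is also uniform in $x\ne y$. Indeed, a mark in $B^c$ occurs before time $t$ with probability $O(t)$, and without these marks the usual $L^2$ estimates apply.

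\begin{lemma}\label{value}
Suppose that $\sup_\alpha\|f_\alpha\|_\infty<\infty$. Then the infimum over controls
\[
S_t\varphi(x)=\inf\E\Big[-\int_0^t\Gamma_rf_{\alpha_r}(X_r)dr+\Gamma_t\varphi(X_t)\Big]
\]
defines a semigroup on $BUC$. As $t\to\infty$, $S_t0$ converges uniformly to the function $U(x)=\inf\E[-\int_0^\infty\Gamma_rf_{\alpha_r}(X_r)dr]$, which is a viscosity solution of \eqref{bell}.
\end{lemma}

\begin{proof}
By Lemma \ref{short} the expectations are uniformly continuous in $x$, uniformly in the control. Conditioning gives $S_{t+r}\ge S_tS_r$. For the reverse inequality, divide a large ball into finitely many small cells, and after time $t$ use a control that is nearly optimal for a point of the cell containing $X_t$. The uniform convergence follows from $\Gamma_t\le e^{-\gamma t}$, and it gives $S_tU=U$.

Let $\varphi\in C_b^2$ touch $U$ from above or below at $x$. We may assume that $\varphi$ is constant outside a large ball, since this changes $L_\alpha\varphi(x)$ arbitrarily little, uniformly in $\alpha$. The functions $L_\alpha\varphi$ are then uniformly bounded and equicontinuous at $x$. It\^o's formula and \eqref{small} give
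\[
t^{-1}(S_t\varphi-\varphi)(x)\to\inf_\alpha(L_\alpha\varphi-c_\alpha\varphi-f_\alpha)(x)\quad\text{as }t\to0.
\]
Both viscosity inequalities now follow from the monotonicity of $S_t$.
\end{proof}

Below, $k=2$ and $(\lambda_i)=(1,-1)$, or $k=3$ and $(\lambda_i)=(1,1,-2)$. We write $\mathbf x=(x_1,\dots,x_k)$.

\begin{lemma}\label{sum}
Let $w(\mathbf x)=\sum_i\lambda_iu_i(x_i)$ and $\psi\in C^2_b$, and let $w-\psi$ have a global maximum at $\hat{\mathbf x}$. Suppose that $u_i$ is a subsolution of \eqref{bell} near $\hat x_i$ for $i<k$, and that $u_k$ is a supersolution near $\hat x_k$. Then
\[
\inf_\alpha\Big\{-L^k_\alpha\psi(\hat{\mathbf x})+\sum_i\lambda_i(c_\alpha u_i+f_\alpha)(\hat x_i)\Big\}\le0.
\]
\end{lemma}

\begin{proof}
After a small perturbation of $\psi$ in $C_b^2$, we may assume that every maximizing sequence converges to $\hat{\mathbf x}$. Let $u_i^\ep$ be the quadratic sup-convolution of $u_i$ for $i<k$ and the inf-convolution for $i=k$. The corresponding sum $w^\ep$ is semiconvex. By Jensen's lemma and Aleksandrov's theorem \cite[Appendix]{CIL}, there are $\psi_\ep\to\psi$ in $C^2_b$ and global maximum points $\mathbf y\to\hat{\mathbf x}$ of $w^\ep-\psi_\ep$ such that each $u_i^\ep$ is twice differentiable at $y_i$. Here the linear perturbation in Jensen's lemma is cut off away from $\hat{\mathbf x}$.

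Let $y_i'$ realize the convolution at $y_i$, so that $|y_i'-y_i|\le C\sqrt\ep$. Up to a constant, $u_i^\ep(\cdot-y_i'+y_i)$ touches $u_i$ globally at $y_i'$, from above if $i<k$ and from below if $i=k$. It is bounded, Lipschitz and twice differentiable at $y_i'$. For any $\delta>0$ it can therefore be approximated from either side by a $C_b^2$ function, with error at most $\delta(|\cdot-y_i'|^2\wedge1)$. So it may be used as a test function.

Choose $\alpha$ for which the supersolution inequality holds up to $\ep/2$, and add the $k$ inequalities with weights $\lambda_i$. If $\tilde L_\alpha$ denotes $L_\alpha^k$ with coefficients frozen at $\mathbf y'$, we obtain
\[
\sum_i\lambda_i(c_\alpha u_i+f_\alpha)(y'_i)-\ep\le\tilde L_\alpha w^\ep(\mathbf y)\le\tilde L_\alpha\psi_\ep(\mathbf y).
\]
By ($H1$), ($H2$) and dominated convergence, the right-hand side is $L_\alpha^k\psi(\hat{\mathbf x})+o(1)$, uniformly in $\alpha$. Let $\ep\to0$.
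\end{proof}

\begin{lemma}\label{comp}
Let $u_1$ be a subsolution of \eqref{bell} in $\R^n$ and $u_2$ a supersolution in an open set $O$. Suppose that either $O=\R^n$, or $u_1\in BUC$ and $u_1\le u_2$ outside $O$. Then $u_1\le u_2$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Put $\chi_R(x)=\chi(R^{-1}\log(1+|x|^2))$ and $\bar\rho=\rho_0+\rho$. The local terms and the marks in $B\cap\{\bar\rho\le1/2\}$ contribute at most $C/R$ to $L_\alpha\chi_R$. The remaining marks form a set of finite measure, on which the integrand is at most
\[
\min\{1,CR^{-1}\log(1+\bar\rho)\}+CR^{-1}\bar\rho\,\mathbf 1_B.
\]
So $L_\alpha\chi_R\le o(1)$ uniformly as $R\to\infty$. The variable $z=e^R(x-y)$ has coefficients bounded by $C|z|$ and jumps bounded by $\rho|z|$, so also $L^2_\alpha[\chi_R(e^R(x-y))]\le o(1)$.

Suppose that $u_1-u_2=a>0$ at some point, and let $M>\|u_1\|_\infty+\|u_2\|_\infty$. For large $R$, the function
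\[
u_1(x)-u_2(y)-M\chi_R(x)-M\chi_R(e^R(x-y))
\]
attains its maximum at a point where $u_1(x)-u_2(y)\ge a$ and $|x-y|\le e^{-R/2}$. In either case $y\in O$ for large $R$. Lemma \ref{sum} gives $\gamma a\le o(1)$, a contradiction.
\end{proof}

We can now bound differences of a solution by a value function. Put $d(\mathbf x)=\max_i|x_i-x_k|$.

\begin{lemma}\label{barrier}
Let $u$ be a viscosity solution of \eqref{bell} and $w(\mathbf x)=\sum_i\lambda_iu(x_i)$. Let $\phi\in BUC(\R^{kn})$ satisfy $\phi\ge(d\wedge1)^2$, and suppose that for all $\alpha$
\begin{equation}\label{source}
\sum_i\lambda_i(c_\alpha u+f_\alpha)(x_i)\ge c_\alpha(x_k)w(\mathbf x)-C\phi(\mathbf x)\quad\text{if }d(\mathbf x)<1.
\end{equation}
Then $w\le M\Phi$ for some constant $M$, where
\[
\Phi(\mathbf x)=\sup\E\int_0^\infty\Gamma_t\,\phi(X^{x_1}_t,\dots,X^{x_k}_t)\,dt,
\]
the supremum is over controls, and $\Gamma$ is computed along $X^{x_k}$.
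\end{lemma}

\begin{proof}
By \eqref{small}, $\Phi$ has a positive lower bound on $\{d\ge1\}$. Choose $M\ge C$ with $w\le M\Phi$ there. By Lemma \ref{value}, $-M\Phi\in BUC$ solves
\[
\sup_\alpha\{-L_\alpha^kV+c_\alpha(x_k)V+M\phi\}=0\quad\text{in }\R^{kn}.
\]
By Lemma \ref{sum} and \eqref{source}, $-w$ is a supersolution of this equation in $\{d<1\}$. Lemma \ref{comp} gives $-M\Phi\le-w$.
\end{proof}

\begin{theorem}\label{holder}
Assume ($H1$) and ($H2$). Let $0<\theta\le1$, $\sup_\alpha[f_\alpha]_\theta<\infty$ and $\Lambda(\theta)<0$. Then every bounded viscosity solution $u$ of \eqref{bell} satisfies $[u]_\theta<\infty$.
\end{theorem}

\begin{proof}
Condition \eqref{source} holds with $k=2$ and $\phi=(|x_1-x_2|\wedge1)^\theta$. Lemmas \ref{barrier} and \ref{long} give $u(x+h)-u(x)\le M\Phi(x+h,x)\le C|h|^\theta$ for $|h|\le1$. For $|h|>1$ we use that $u$ is bounded.
\end{proof}

\section{Semiconcavity}\label{s4}

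We now prove the sufficiency of $\Lambda(\theta)<0$ for $\theta>1$.

\begin{theorem}\label{main}
Assume ($H1$) and ($H2$). Let $1<\theta\le\bt$ and $\sup_\alpha([f_\alpha]_1+[-f_\alpha]_\theta)<\infty$. If $\Lambda(\theta)<0$, then every bounded viscosity solution $u$ of \eqref{bell} is Lipschitz and $\theta$-semiconcave in $\R^n$.
\end{theorem}

\begin{proof}
By \eqref{interval} we have $\Lambda(1)<0$, so $u$ is Lipschitz by Theorem \ref{holder}. Let $w=u(x)+u(y)-2u(z)$ and
\[
\phi(x,y,z)=(|x-z|\wedge1)^\theta+(|y-z|\wedge1)^\theta+(|x+y-2z|\wedge1).
\]
As in \cite{Mou}, for $c=c_\alpha$ we write
\begin{align*}
(cu)(x)+(cu)(y)-2(cu)(z)={}&c(z)w+\big(c(x)+c(y)-2c(z)\big)u(z)\\
&+(c(x)-c(z))(u(x)-u(z))+(c(y)-c(z))(u(y)-u(z)).
\end{align*}
When $d<1$, the last two terms are $O(d^2)=O(\phi)$. Applying \eqref{three} to $\pm c_\alpha$ and $-f_\alpha$, we obtain \eqref{source} with $k=3$.

Let $|v|=1$ and $0<s\le1$. The linearized terms cancel in the second difference of the trajectories:
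\[
X^{x+sv}+X^{x-sv}-2X^x=R^s+R^{-s}.
\]
Lemma \ref{barrier}, and Lemma \ref{long} with $p=\beta=\theta$, therefore give
\[
\delta^2_{sv}u(x)\le M\sup\sum_\pm\E\int_0^\infty\Gamma_t\Big[(|\Delta_t^{\pm s}|\wedge1)^\theta+(|R_t^{\pm s}|\wedge1)\Big]dt\le Cs^\theta.
\]
For $s>1$ we use that $u$ is bounded.
\end{proof}

\begin{remark}\label{explicit}
There is an explicit sufficient condition. For $|v|=1$, put $S=D\sigma_\alpha(x)v$ and $q(\xi)=D_xj_\alpha(x,\xi)v$, and define
\begin{align*}
\kappa_\alpha(\theta;x,v)={}&\theta\,Tr(SS^T)+\theta(\theta-2)|S^Tv|^2-\theta\,v\cdot Db_\alpha(x)v\\
&+\int\big[|v+q|^\theta-1-\theta\mathbf 1_B\,v\cdot q\big]d\mu.
\end{align*}
Away from the absorbing point $\eta=0$, the drift of $|\eta|^\theta$ is $\kappa_{\alpha_t}(\theta;X,\eta/|\eta|)|\eta|^\theta$. By localization and Fatou's lemma,
\[
\Lambda(\theta)\le\sup_{\alpha,x,v}\{\kappa_\alpha(\theta;x,v)-c_\alpha(x)\}.
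\]

This shows that Theorem \ref{main} contains \cite[Theorem 4.2]{Mou}. The hypotheses there imply ($H1$) and ($H2$), since for a Lipschitz function a bound $|\delta_h^2\varphi|\le C|h|^\bt$ is equivalent to a bound on $[D\varphi]_{\bt-1}$. In the supremum defining $N_2$, take $z=(x+y)/2$ and $x-y=sv$, discard the nonnegative contributions of the second differences, and let $s\to0$. This gives $N_2\ge\kappa_\alpha(\bt;z,v)$. Hence $\gamma>N_2$ implies $\Lambda(\bt)<0$.
\end{remark}

\begin{example}
Let $n=1$, $\sigma_\alpha=0$, $j_\alpha=0$, $c_\alpha=\gamma$ and $b_\alpha=\alpha(2+\sin x)$ with $|\alpha|\le M$. For every control, $\eta_t=v(2+\sin X_t)/(2+\sin x)$. So $\Lambda\equiv-\gamma$, and Theorem \ref{main} applies for all $\gamma>0$. On the other hand, $N_2\ge\sup\kappa_\alpha(\bt;x,v)=\bt M$.
\end{example}

\begin{example}\label{ex2}
The model equation of \cite[Example 4.1]{Mou} contains a term $F(I[x,u])$, where $I$ is a L\'evy-It\^o operator. Let $F$ be any convex, nonincreasing Lipschitz function. Then $F(l)=\sup_a\{-al-F^*(-a)\}$, where $a$ ranges over a subset of $[0,[F]_1]$. The operator $aI$ has marks $(\xi,r)$, measure $\mu(d\xi)\mathbf 1_{[0,[F]_1]}(r)dr$ and jumps $j(x,\xi)\mathbf 1_{\{r<a\}}$. So this equation has the form \eqref{bell}.
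\end{example}

When the diffusion acts in the expanding directions, it is enough to have the moment condition after steering. The two kinds of steering in \eqref{lin} are those of Krylov's quasiderivatives \cite{K2,Z}.

\begin{theorem}\label{steer}
Assume ($H1$) and ($H2$). Let $1<\theta\le\bt$ and $\sup_\alpha(\|f_\alpha\|_\infty+[f_\alpha]_1+[-f_\alpha]_\theta)<\infty$. Suppose that there are $T$, $K$ and $q_0<1$ such that, for every $x$, unit vector $v$ and control, some $K$-steering gives $\E[\Gamma_T|\eta_T|^\theta]\le q_0$. Then the bounded viscosity solution $u$ of \eqref{bell} is Lipschitz and $\theta$-semiconcave.
\end{theorem}

\begin{proof}
By Lemmas \ref{value} and \ref{comp}, $u$ is the uniform limit of the functions $S_T^l0$. They are bounded by $M_0=\sup_\alpha\|f_\alpha\|_\infty/\gamma$. For bounded $\varphi$ and any $\ep>0$,
\begin{equation}\label{interp}
[\varphi]_1\le\ep[\varphi]_\theta+C_\ep\|\varphi\|_\infty.
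\end{equation}
Indeed, $D(r)=(\varphi(x+rv)-\varphi(x))/r$ satisfies $D(r)\ge D(2r)-[\varphi]_\theta r^{\theta-1}$, and we iterate this up to a fixed small scale. It therefore suffices to find $q<1$ and $C$ such that
\begin{equation}\label{contract}
[S_T\varphi]_\theta\le q[\varphi]_\theta+C(1+[\varphi]_1)
\end{equation}
for all $\theta$-regular $\varphi$ with $\|\varphi\|_\infty\le M_0$. For then \eqref{interp} and induction bound $[S_T^l0]_\theta$ and $[S_T^l0]_1$ uniformly in $l$.

Fix $x$, $v$ and $0<s\le1$. Take a control that is optimal for $S_T\varphi(x)$ up to $s^\theta$, and a steering as in the hypothesis. Let $\Gamma^s$ be the discount factor along $X^{(s)}$, and put
\[
G^s_t=\exp\Big(-s\int_0^t\pi\cdot dW-\frac{s^2}2\int_0^t|\pi|^2dr\Big),\qquad H^s=G^s\Gamma^s.
\]
Under the measure with density $G^s_T$, the process $\int e^{sQ}(dW+s\pi\,dt)$ is an $(\mathcal F_t)$-Brownian motion and $N$ keeps its compensator. Backward induction over the switching times of the control, using the semigroup property, gives
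\[
S_T\varphi(x+sv)\le\E\Big[-\int_0^TH_t^sf_{\alpha_t}(X_t^{(s)})dt+H_T^s\varphi(X_T^{(s)})\Big].
\]
The same holds for $-s$. For $\psi=\varphi$ or $\psi=-f_{\alpha_t}$ we expand
\begin{equation}\label{expand}
\begin{split}
\sum_\pm H^{\pm s}\psi(X^{(\pm s)})-2\Gamma\psi(X)={}&\Gamma\Big[\sum_\pm\psi(X^{(\pm s)})-2\psi(X)\Big]+(H^s+H^{-s}-2\Gamma)\psi(X)\\
&+\sum_\pm(H^{\pm s}-\Gamma)\big(\psi(X^{(\pm s)})-\psi(X)\big).
\end{split}
\end{equation}
Since $\pi$ is bounded, $\E|G^{\pm s}-1|^2+\E|G^s+G^{-s}-2|\le Cs^2$. By ($H1$),
\[
|\Gamma^{\pm s}-\Gamma|^2+|\Gamma^s+\Gamma^{-s}-2\Gamma|\le C\sum_\pm\int_0^T\big(|\Delta_r^{\pm s}|^\bt+|R_r^{\pm s}|\big)dr.
\]
With Lemma \ref{short} and the Cauchy--Schwarz inequality, these give
\[
\E|H^{\pm s}-\Gamma|^2+\E|H^s+H^{-s}-2\Gamma|+\E(|\Delta^{\pm s}|\wedge1)^2\le Cs^\bt.
\]
So the last two terms of \eqref{expand} have expectation at most $C(\|\psi\|_\infty+[\psi]_1)s^\bt$. By \eqref{three} and Lemma \ref{short}, the first has expectation at most
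\[
[\psi]_\theta s^\theta\big(\E[\Gamma|\eta|^\theta]+o(1)\big)+C[\psi]_1s^\bt.
\]
Fix $q\in(q_0,1)$. There is thus $s_0>0$, independent of $\varphi$, $x$ and $v$, such that $s^{-\theta}\delta^2_{sv}S_T\varphi(x)$ is bounded by the right-hand side of \eqref{contract} for $s\le s_0$. For $s>s_0$ it is at most $4M_0s_0^{-\theta}$. This proves \eqref{contract}.
\end{proof}

\begin{remark}\label{elliptic}
The steering hypothesis holds if the $\sigma_\alpha$ are uniformly bounded and, for some $\ep,M>0$,
\[
\kappa_\alpha(\theta;x,v)\le c_\alpha(x)-\ep+M|\sigma_\alpha^T(x)v|^2\quad\text{for all }\alpha,\ x,\ |v|=1.
\]
To see this, take $Q=0$ and $\pi=-M\sigma_{\alpha_t}^T(X_{t-})\eta_{t-}/(\sqrt2\theta)$ until the first time $\tau$ at which $|\eta|$ exceeds a given level, and $\pi=0$ afterwards. Then
\[
\E[\Gamma_1|\eta_1|^\theta]\le e^{-\ep}+C\,\E[|\eta_\tau|^\theta;\tau\le1].
\]
The coefficients of $\eta$ are bounded by $C|\eta|$ independently of the level. So the uniform integrability argument in Lemma \ref{short} applies, and the last term is small if the level is large.

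For $\mu=0$ and $\theta=2$ this is a condition of the type used in \cite{Z}. It holds for every $\gamma>0$ if $\sigma_\alpha\sigma_\alpha^T$ is also uniformly positive definite, whatever the jumps. For instance, if $L_\alpha=\Delta+x\cdot D$ and $c_\alpha=\gamma$, then Theorem \ref{steer} always applies, although $\Lambda(\theta)=\theta-\gamma$.
\end{remark}

\section{Optimality}\label{s5}

Let
\[
g_\theta(h)=\Big(\frac{|h|^2}{1+|h|^2}\Big)^{\theta/2},\qquad0<\theta\le2.
\]
The functions $\pm g_\theta$ are $\theta$-regular, $g_2$ is real analytic, and $g_2\le g_\theta\le1$. For a constant $A\ge0$ we consider the equation of three copies,
\begin{equation}\label{triple}
\sup_\alpha\{-L^3_\alpha U+\tilde c_\alpha U+F_\alpha\}=0\quad\text{in }\R^{3n},
\end{equation}
where $\tilde c_\alpha(x,y,z)=c_\alpha(z)+Ag_2(x-z)+Ag_2(y-z)$.

Let $\tilde\Lambda$ be the exponent of \eqref{triple}. Its linearized process consists of three linearized processes of the original system. So $\tilde\Lambda=\Lambda$ if each $c_\alpha$ is constant, and in that case one may simply take $A=0$. In general $\tilde c_\alpha=c_\alpha$ on the diagonal, and for $A>0$
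\[
c_\alpha(x)-c_\alpha(z)\le Cg_1(x-z)\le Ag_2(x-z)+C'/A.
\]
Hence $\Lambda\le\tilde\Lambda\le\Lambda+C'/A$.

The following lemma is the argument of Datko \cite{D}.

\begin{lemma}\label{datko}
Let $0<\theta\le\bt$. If $\E\int_0^\infty\Gamma_t|\eta_t|^\theta dt\le C$ for all $x$, unit vectors $v$ and controls, then $\Lambda(\theta)<0$.
\end{lemma}

\begin{proof}
Put $a(t)=\E[\Gamma_t|\eta_t|^\theta]$ and $I(t)=\int_t^\infty a(r)dr$. Conditioning on $\mathcal F_t$ gives $I\le Ca=-CI'$ almost everywhere, so $I(t)\le Ce^{-t/C}$. Also $a(t+1)\le C'a(r)$ for $t\le r\le t+1$, where $C'=\sup_{r\le1}m(\theta,r)$. Thus $a(t+1)\le C'I(t)$, and $m(\theta,t+1)\le CC'e^{-t/C}$.
\end{proof}

\begin{theorem}\label{sharp}
Let $(\sigma_\alpha,b_\alpha,j_\alpha,c_\alpha)$ be any family satisfying ($H1$) and ($H2$), and let $0<\theta\le\bt$.
\begin{itemize}
\item[(i)] If $\Lambda(\theta)<0$ and $A$ is large, then every bounded viscosity solution of \eqref{triple} is $\theta$-regular whenever the $-F_\alpha$ are $\theta$-regular uniformly in $\alpha$. If each $c_\alpha$ is constant, every $A\ge0$ is allowed.
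\item[(ii)] If $\Lambda(\theta)\ge0$, then for every $A\ge0$ the bounded viscosity solution of \eqref{triple} with
\[
F_\alpha=g_\theta(x-z)-g_\theta(y-z)
\]
is not $\theta$-regular.
\item[(iii)] If the second case of \eqref{interval} occurs and $\theta>\theta_*$, the conclusion of (ii) also holds for the real analytic function $F_\alpha=g_2(x-z)-g_2(y-z)$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i) we have $\tilde\Lambda(\theta)<0$, and Theorems \ref{holder} and \ref{main} apply.

Let $g=g_\theta$ in case (ii) and $g=g_2$ in case (iii). By Lemmas \ref{value} and \ref{comp}, the unique bounded solution is
\[
U(x,y,z)=\inf\E\int_0^\infty\tilde\Gamma_t\big[g(X_t^y-X^z_t)-g(X_t^x-X_t^z)\big]dt,
\]
where $\tilde\Gamma$ is the discount factor associated with $\tilde c$. Copies that start together stay together. Hence
\begin{gather*}
U(z+2h,z+2h,z)=0,\qquad U(z,z-2h,z)\ge0,\\
U(z+h,z,z)=-\sup\E\int_0^\infty\tilde\Gamma_t\,g(X^{z+h}_t-X^z_t)\,dt.
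\end{gather*}
The third point is the midpoint of the first two. Suppose that $U$ is $\theta$-regular, and take $h=sv$ with $|v|=1$ and $0<s\le1$. With $z$ as the base point of $\Delta^s$, we get $\E\int_0^\infty\tilde\Gamma_tg(\Delta_t^s)dt\le Cs^\theta$ for every control.

Here $\tilde\Gamma_t=\Gamma_t\exp(-A\int_0^tg_2(\Delta^s_r)dr)$, so
\[
\Gamma_t-\tilde\Gamma_t\le A\int_0^te^{-\gamma(t-r)}\tilde\Gamma_r\,g_2(\Delta^s_r)\,dr.
\]
Since $g_2\le g\le1$, it follows that
\begin{equation}\label{key}
\E\int_0^\infty\Gamma_t\,g(\Delta^s_t)\,dt\le(1+A/\gamma)Cs^\theta,
\end{equation}
uniformly in $z$, $v$ and the control.

In case (ii), Lemma \ref{short} shows that $s^{-\theta}g_\theta(\Delta^s_t)\to|\eta_t|^\theta$ in probability as $s\to0$. By \eqref{key} and Fatou's lemma, Lemma \ref{datko} applies. It gives $\Lambda(\theta)<0$, a contradiction.

In case (iii) this limit may vanish, so we use \eqref{key} at an intermediate scale. Define a measure on pairs $(t,\omega)$ by $\nu(E)=\E\int_0^\infty\Gamma_t\mathbf 1_E\,dt$. Its mass is at most $1/\gamma$. Let $\lambda\ge1$, $0<\delta\le1$, $s=\delta/\lambda$ and $0<p<\theta_*$. If $|\eta|\ge\lambda$, then $|\Delta^s|\ge\delta/2$ or $|R^s|\ge\delta/2$. By \eqref{key}, and by Lemma \ref{long} with $\beta=\bt$,
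\begin{align*}
\nu(|\eta|\ge\lambda)&\le C\delta^{-2}s^\theta+C_p\delta^{-p/\bt}s^p\\
&\le C\delta^{-2}\lambda^{-\theta}+C_p\delta^{p(1-1/\bt)}\lambda^{-p}.
\end{align*}
Take $\delta=\lambda^{-\ep}$ with $\ep=(\theta-\theta_*)/3$. Then choose $p<\theta_*$ so close to $\theta_*$ that $p+\ep p(1-1/\bt)>\theta_*$. Both terms are now at most $C\lambda^{-\theta'}$ for some $\theta'>\theta_*$. Hence $\int|\eta|^{\theta_*}d\nu\le C$, uniformly in $z$, $v$ and the control. Lemma \ref{datko} gives $\Lambda(\theta_*)<0$, which contradicts \eqref{interval}.
\end{proof}

\begin{example}
For some equations no copies are needed. Let $n=1$, with a single control and $\sigma=ax$, $b=-\beta x$, $j=q(\xi)x$, $c=\gamma$. Then $X_t^x=x\eta_t$ with $\eta_0=1$, and
\[
\Lambda(\theta)=\theta(\theta-1)a^2+\theta\beta+\int\big[|1+q|^\theta-1-\theta\mathbf 1_Bq\big]d\mu-\gamma.
\]
For $f=-g_\theta$, the solution $u(x)=\E\int_0^\infty e^{-\gamma t}g_\theta(x\eta_t)dt$ is even and vanishes at $0$. If it is $\theta$-regular, then \eqref{key} holds. So $u$ is $\theta$-regular if and only if $\Lambda(\theta)<0$. In particular, the explicit bound of Remark \ref{explicit} is attained, and the strict inequality cannot be relaxed.
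\end{example}

\end{document}
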